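\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\K}{\mathbb K}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}

\begin{document}

\title{\bf A short route to the 24 bases\\ of a Leonard pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Leonard pair consists of two linear transformations, each irreducible
tridiagonal in an eigenbasis of the other. Terwilliger attached to such a pair
24 bases indexed by the symmetric group $S_4$. He found the matrices of the pair
in each basis, and the transition matrix between any two adjacent bases. We give
a short proof of these results, starting from the definition and valid over
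every field. The classification of Leonard systems is not used, and there is no
division into cases according to the parameter $q$ or the characteristic. The
diagonal transition matrices all come from one lowering relation. The hardest
triangular one is found by viewing each entry as a binary form and locating its
zeros.
\end{abstract}

\section{Leonard pairs}

We work over an arbitrary field $\K$, with algebraic closure $\tilde\K$. Fix an
integer $d\geq 0$ and a vector space $V$ over $\K$ of dimension $d+1$. A
tridiagonal matrix is \emph{irreducible} if its subdiagonal and superdiagonal
contain no zero.

\begin{definition}[\cite{LS}]
Linear maps $A,A^*:V\to V$ form a \emph{Leonard pair} if each of them has an
eigenbasis in which the matrix of the other is irreducible tridiagonal.
\end{definition}

Leonard pairs give a linear algebraic description of the $q$-Racah polynomials
and related families. In \cite{T24} Terwilliger constructed 24 bases for $V$
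from a Leonard pair, and computed the matrices of $A,A^*$ in each of them
\cite[Theorems 9.1, 11.2]{T24}. The main result \cite[Theorem 15.2]{T24} gives
the transition matrices between adjacent bases. Our purpose is to give a simpler
proof of that result. It appears below as Theorem \ref{thm:main}, and the other
two results are obtained on the way.

We first describe the earlier work. The proof in \cite{T24} imports from
\cite{LS,ITT} the split decomposition, part of the classification of Leonard
systems, the behavior of the split sequences under a dihedral group, and the
matrix entries of the primitive idempotents. The diagonal transition matrices
are written down, checked to be intertwiners, and then normalized. The hardest
triangular matrix involves certain scalars $[r,s,t]_q$. It is checked against a
three-term recurrence, using identities whose proofs depend on whether $q=1$,
$q=-1$ or neither, and on the characteristic. Terwilliger later shortened the
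classification \cite{Notes}. Nomura and Terwilliger expressed all the transition
maps as polynomials in $A,A^*$ \cite{NT}, using an antiautomorphism, a bilinear
form, and the switching element of \cite{Switch}. The hardest matrix also occurs
in the theory of double lowering operators, due to Bockting-Conrad \cite{BC} and
Terwilliger \cite{DL}. The expansion in \cite[Section 5]{DL} assumes that certain
scalars $\vartheta_i$ are nonzero, and this fails for example if $q=-1$ and $d=3$.

Here is an outline of our argument. Up to symmetry there are only three bases. In
Section 3 we lower the last vector of a split basis step by step. This gives all
the diagonal transition matrices, already normalized. Each triangular transition
matrix is a change of basis for polynomials in one variable, and two of the three
kinds are ordinary interpolation. For the third kind we make $q$ an
indeterminate. An entry at distance $s$ from the diagonal is then a binary form
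of degree $s$. It vanishes at $s$ points because one polynomial divides another,
and at one more point it is visibly a product. This determines the entry, and a
single specialization returns us to the given $q$ (Section 6).

Several ingredients are borrowed. The split basis is from \cite{LS,ITT}, and our
treatment of it is close to those in \cite{Switch,Notes}. Formula
\eqref{eq:Bup} is derived as in \cite{T24}. The proof of Lemma \ref{lem:rec}
condenses Terwilliger's derivation of the tridiagonal relations
\cite{LS}, \cite[Section 15]{Notes}. The identity in Lemma \ref{lem:generic} is
a form of the $q$-Pfaff--Saalsch\"utz sum, which Ismail \cite{Ismail} obtained as
an expansion of this type; see also \cite{Ros}. Proving a terminating summation
by comparing two polynomials at special points is an old method, associated with
Dougall \cite{Dougall}. The citations above give credit only: everything we need
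is proved below.

\section{Leonard systems and their relatives}

Let $A,A^*$ be a Leonard pair. An eigenvector of an irreducible tridiagonal
matrix is determined by its first coordinate, so the eigenspaces of $A$ and $A^*$
are lines. The two eigenbases therefore give an object of the following kind.

\begin{definition}[\cite{LS}]
A \emph{Leonard system} on $V$ is a sequence
$\Phi=(A;\{E_i\}_{i=0}^d;A^*;\{E^*_i\}_{i=0}^d)$ of linear maps $V\to V$ with the
following properties.
\begin{enumerate}
\item $A$ has $d+1$ distinct eigenvalues $\theta_0,\ldots,\theta_d$ in $\K$, and
$E_i$ is the projection onto the $\theta_i$-eigenspace along the other
eigenspaces. The same holds for $A^*,\theta^*_i,E^*_i$.
\item Both $E_iA^*E_j$ and $E^*_iAE^*_j$ are zero if $|i-j|>1$, and nonzero if
$|i-j|=1$.
\end{enumerate}
\end{definition}

From now on we fix a Leonard system $\Phi$. By (ii), if a polynomial $f$ has
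degree $n$ and leading coefficient $\alpha$, then
\begin{equation}\label{eq:deg}
E^*_kf(A)E^*_j=
\begin{cases}
0 & \text{if } k-j>n,\\
\alpha E^*_kAE^*_{k-1}A\cdots AE^*_j\neq 0 & \text{if } k-j=n.
\end{cases}
\end{equation}

Let $\Omega$ consist of four formal symbols $0,d,0^*,d^*$. Write $x\mapsto\bx$
for the involution of $\Omega$ that swaps $0,d$ and swaps $0^*,d^*$. To each
$x\in\Omega$ we attach the following data. (A superscript from $\Omega$ is a
label and not an exponent.)
\[
\begin{array}{c|cccc}
x & 0 & d & 0^* & d^*\\ \hline
A_x & A & A & A^* & A^*\\
E^x_i & E_i & E_{d-i} & E^*_i & E^*_{d-i}\\
\theta^x_i & \theta_i & \theta_{d-i} & \theta^*_i & \theta^*_{d-i}
\end{array}
\]
For $0\leq i\leq d$ put
\[
\tau^x_i=(\lambda-\theta^x_0)(\lambda-\theta^x_1)\cdots(\lambda-\theta^x_{i-1})\in\K[\lambda],
\qquad
F^x_i=E^x_0V+\cdots+E^x_iV .
\]
We abbreviate $\tau_i=\tau^0_i$ and $\eta_i=\tau^d_i$. For each $x\in\Omega$
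choose a nonzero vector $\xi_x\in E^x_0V$. These four vectors are called
$\eta_0,\eta_d,\eta^*_0,\eta^*_d$ in \cite{T24}.

Call an ordered pair $(x,y)$ of symbols \emph{mixed} if exactly one of $x,y$ is
starred. For each of the eight mixed pairs,
\[
\Phi^{xy}=(A_x;\{E^x_i\}_{i=0}^d;A_y;\{E^y_i\}_{i=0}^d)
\]
is a Leonard system. These are the \emph{relatives} of $\Phi=\Phi^{00^*}$.
Passing from $\Phi$ to $\Phi^{xy}$ replaces $0,d,0^*,d^*$ by $x,\bx,y,\by$. So it
is enough to prove a statement about mixed pairs for $(x,y)=(0,0^*)$, and we will
do this without further comment.

\section{The standard basis and the split basis}

For $0\leq i\leq d$ define
\[
e_i=E_i\xi_{0^*},\qquad u_i=\tau_i(A)\xi_{0^*},
\]
and put $u_{-1}=u_{d+1}=0$. Since $\tau_j(A)=\sum_i\tau_j(\theta_i)E_i$, we have
\begin{equation}\label{eq:ue}
u_j=\sum_{i=j}^d\tau_j(\theta_i)e_i\qquad(0\leq j\leq d).
\end{equation}

\begin{lemma}\label{lem:split}
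Both $\{e_i\}_{i=0}^d$ and $\{u_i\}_{i=0}^d$ are bases for $V$, and $u_i$ spans
$F^{0^*}_i\cap F^d_{d-i}$. There are nonzero scalars $\varphi_1,\ldots,\varphi_d$
such that, with $\varphi_0=0$,
\begin{equation}\label{eq:split}
(A-\theta_i)u_i=u_{i+1},\qquad (A^*-\theta^*_i)u_i=\varphi_iu_{i-1}
\qquad(0\leq i\leq d).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:deg}, the vectors $u_0,\ldots,u_i$ form a basis for $F^{0^*}_i$. In
particular $u_0,\ldots,u_d$ is a basis for $V$, and by \eqref{eq:ue} so is
$e_0,\ldots,e_d$. Also by \eqref{eq:ue}, the vectors $u_i,\ldots,u_d$ lie in
$F^d_{d-i}=E_iV+\cdots+E_dV$, so they form a basis for that space. Hence
$F^{0^*}_i\cap F^d_{d-i}=\K u_i$.

The first equation in \eqref{eq:split} is clear, and so is the second for $i=0$.
For $i\geq1$ the map $A^*-\theta^*_i$ sends $F^{0^*}_i$ into $F^{0^*}_{i-1}$, and
by tridiagonality it sends $F^d_{d-i}$ into $F^d_{d-i+1}$. So it sends $u_i$ to a
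multiple $\varphi_iu_{i-1}$ of $u_{i-1}$. If $\varphi_i=0$, then the span
$F^d_{d-i}$ of $u_i,\ldots,u_d$ is invariant under $A^*$. This contradicts
$E_{i-1}A^*E_i\neq0$.
\end{proof}

The bases $\{e_i\}$ and $\{u_i\}$ are the \emph{standard basis} and the
\emph{split basis} of $\Phi$, and $\{\varphi_i\}_{i=1}^d$ is its \emph{first
split sequence}. We write $\varphi^{xy}_i$ for the first split sequence of
$\Phi^{xy}$. The \emph{second split sequence} of $\Phi$ is
$\phi_i=\varphi^{d0^*}_i$.

\begin{lemma}\label{lem:B}
The tridiagonal matrix $B$ of $A^*$ in the standard basis satisfies
\begin{align}
B_{i-1,i}&=\varphi_i\,\frac{\tau_{i-1}(\theta_{i-1})}{\tau_i(\theta_i)}
&&(1\leq i\leq d),\label{eq:Bup}\\
B_{ii}=\operatorname{tr}(A^*E_i)&=\theta^*_i+\frac{\varphi_i}{\theta_i-\theta_{i-1}}
+\frac{\varphi_{i+1}}{\theta_i-\theta_{i+1}}
&&(0\leq i\leq d).\label{eq:Bdiag}
\end{align}
In \eqref{eq:Bdiag} a term containing $\varphi_0$ or $\varphi_{d+1}$ is omitted.
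\end{lemma}

\begin{proof}
Expand $A^*u_i=\theta^*_iu_i+\varphi_iu_{i-1}$ using \eqref{eq:ue}. The
coefficients of $e_{i-1}$ give \eqref{eq:Bup}. The coefficients of $e_i$ give
\[
B_{ii}\tau_i(\theta_i)+B_{i,i+1}\tau_i(\theta_{i+1})
=\theta^*_i\tau_i(\theta_i)+\varphi_i\tau_{i-1}(\theta_i).
\]
Substitute \eqref{eq:Bup} and divide by $\tau_i(\theta_i)$ to get
\eqref{eq:Bdiag}.
\end{proof}

By Lemma \ref{lem:split}, the last vector of the split basis spans $E_dV$. So for
each mixed pair we may define nonzero scalars $m_{xy}$ and $\kappa^{xy}_i$ by
\begin{equation}\label{eq:m}
\tau^x_d(A_x)\xi_y=m_{xy}\,\xi_{\bx},\qquad
\kappa^{xy}_i=\frac{\varphi^{xy}_{i+1}\varphi^{xy}_{i+2}\cdots\varphi^{xy}_d}{m_{xy}}
\qquad(0\leq i\leq d).
\end{equation}
The next lemma contains all the diagonal transition matrices.

\begin{lemma}\label{lem:diag}
For each mixed pair $(x,y)$ and $0\leq i\leq d$,
\begin{align}
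\tau^{\by}_{d-i}(A_y)\xi_{\bx}&=\kappa^{xy}_i\,\tau^x_i(A_x)\xi_y,\label{eq:d1}\\
\kappa^{x\by}_i\,E^x_i\xi_{\by}&=\kappa^{xy}_i\,E^x_i\xi_y.\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:split},
\[
(A^*-\theta^*_{i+1})\cdots(A^*-\theta^*_d)\,u_d=\varphi_{i+1}\cdots\varphi_d\,u_i .
\]
Since $u_d=m_{00^*}\xi_d$, this is \eqref{eq:d1}. Now apply $E_i$ to
\eqref{eq:d1}. By tridiagonality $E_i(A^*)^n\xi_d=0$ for $n<d-i$, so only the
leading term survives on the left:
\[
E_i(A^*)^{d-i}\xi_d=\tau_i(\theta_i)\,\kappa^{0y}_iE_i\xi_y .
\]
This holds for $y=0^*$, and likewise for $y=d^*$. The left side does not involve
$y$, and $\tau_i(\theta_i)\neq0$, so \eqref{eq:d2} follows.
\end{proof}

\begin{lemma}\label{lem:D4}
For each mixed pair and $1\leq i\leq d$ we have
$\varphi^{\by\bx}_i=\varphi^{\bx\by}_i=\varphi^{xy}_{d-i+1}$. Consequently
\[
\varphi^{00^*}_i=\varphi^{0^*0}_i=\varphi_i,\qquad
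\varphi^{dd^*}_i=\varphi^{d^*d}_i=\varphi_{d-i+1},
\]
\[
\varphi^{d0^*}_i=\varphi^{0^*d}_i=\phi_i,\qquad
\varphi^{0d^*}_i=\varphi^{d^*0}_i=\phi_{d-i+1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:d1}, the split basis of $\Phi^{d^*d}$ is
$v_i=\kappa^{00^*}_{d-i}u_{d-i}$. By \eqref{eq:split} we have
$(A-\theta_{d-i})v_i=\varphi_{d-i+1}v_{i-1}$, so
$\varphi^{d^*d}_i=\varphi_{d-i+1}$.

Next write \eqref{eq:Bdiag} for $\Phi^{dd^*}$, at the index $d-i$. The result is
\eqref{eq:Bdiag} for $\Phi$, with each $\varphi_h$ replaced by
$\varphi^{dd^*}_{d-h+1}$. But the equations \eqref{eq:Bdiag} for
$i=0,1,\ldots,d-1$ determine $\varphi_1,\varphi_2,\ldots,\varphi_d$ in turn.
Hence $\varphi^{dd^*}_{d-h+1}=\varphi_h$.
\end{proof}

\section{The 24 bases; matrices representing $A$ and $A^*$}

As in \cite{T24}, an element of $S_4$ is regarded as a word $g$ in which each
symbol of $\Omega$ occurs once. Write the first letter of $g$ as $\by$, and let
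$x$ be the earlier of the two letters other than $y,\by$. Then $(x,y)$ is mixed,
and $g$ has one of three forms, according to the position of $y$.

\begin{definition}\label{def:bases}
For $g\in S_4$ the sequence $[g]$ of $d+1$ vectors is defined as follows.
\[
\begin{array}{c|c|l}
g & \text{vector $i$ of $[g]$} & \text{description}\\ \hline
\by\,y\,x\,\bx & E^x_i\xi_y & \text{standard basis of }\Phi^{xy}\\[2pt]
\by\,x\,y\,\bx & \tau^x_i(A_x)\xi_y & \text{split basis of }\Phi^{xy}\\[2pt]
\by\,x\,\bx\,y & \tau^x_{d-i}(A_x)\xi_y & \text{split basis of $\Phi^{xy}$, reversed}
\end{array}
\]
\end{definition}

These are the 24 sequences of \cite[Theorem 9.1]{T24}. Interchanging the last two
letters of $g$ reverses $[g]$. Let $Z$ be the matrix whose $(i,j)$ entry is $1$
if $i+j=d$ and $0$ otherwise.

\begin{theorem}[{\cite[Theorems 9.1, 11.2]{T24}}]\label{thm:rep}
Each $[g]$ is a basis for $V$. If $g$ ends in $wz$, then vector $i$ of $[g]$
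spans $F^w_i\cap F^z_{d-i}$. For each mixed pair $(x,y)$ the following hold.
\begin{enumerate}
\item In the basis $[\by xy\bx]$, the map $A_x$ is lower bidiagonal, with $(i,i)$
entry $\theta^x_i$ and $(i,i-1)$ entry $1$. The map $A_y$ is upper bidiagonal,
with $(i,i)$ entry $\theta^y_i$ and $(i-1,i)$ entry $\varphi^{xy}_i$.
\item In the basis $[\by x\bx y]$, the matrices are those in {\rm(i)} conjugated
by $Z$.
\item In the basis $[\by yx\bx]$, the map $A_x$ is diagonal with $(i,i)$ entry
$\theta^x_i$. The map $A_y$ is irreducible tridiagonal, and its $(i,i-1)$,
$(i,i)$, $(i-1,i)$ entries are respectively
\[
\varphi^{\bx y}_{d-i+1}\frac{\tau^{\bx}_{d-i}(\theta^x_i)}{\tau^{\bx}_{d-i+1}(\theta^x_{i-1})},
\qquad
\theta^y_i+\frac{\varphi^{xy}_i}{\theta^x_i-\theta^x_{i-1}}
+\frac{\varphi^{xy}_{i+1}}{\theta^x_i-\theta^x_{i+1}},
\qquad
\varphi^{xy}_i\frac{\tau^x_{i-1}(\theta^x_{i-1})}{\tau^x_i(\theta^x_i)},
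\]
with the same convention as in \eqref{eq:Bdiag}.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemmas \ref{lem:split} and \ref{lem:B} to $\Phi^{xy}$. For the $(i,i-1)$
entry in (iii), apply \eqref{eq:Bup} at the index $d-i+1$ to $\Phi^{\bx y}$,
whose standard basis is the reverse of that of $\Phi^{xy}$.
\end{proof}

\section{The eigenvalues and dual eigenvalues}

The statement of the main theorem involves a scalar $q$. The next lemma is needed
to define it.

\begin{lemma}[\cite{LS}]\label{lem:rec}
Suppose $d\geq3$. The $2(d-2)$ ratios
\begin{equation}\label{eq:ratio}
\frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i},\qquad
\frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}
\qquad(2\leq i\leq d-1)
\end{equation}
all have the same value.
\end{lemma}

\begin{proof}
By interpolation there is a polynomial $f$ of degree at most $d$ such that
\begin{equation}\label{eq:f}
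f(\theta_i)-f(\theta_{i-1})=\theta_i\theta_{i-1}(\theta_i-\theta_{i-1})
\qquad(1\leq i\leq d).
\end{equation}
Then
\begin{equation}\label{eq:td}
f(A)A^*-A^*f(A)=A^2A^*A-AA^*A^2,
\end{equation}
because multiplying on the left by $E_i$ and on the right by $E_j$ turns both
sides into $\theta_i\theta_j(\theta_i-\theta_j)E_iA^*E_j$.

Suppose $f$ has degree $n>3$, and multiply \eqref{eq:td} on the left by $E^*_n$
and on the right by $E^*_0$. The left side becomes
$(\theta^*_0-\theta^*_n)E^*_nf(A)E^*_0$, which is nonzero by \eqref{eq:deg}. The
right side becomes zero, since each term has only three factors $A$. Therefore
$f=\alpha\lambda^3+\gamma\lambda^2+\delta\lambda+f(0)$ for some
$\alpha,\gamma,\delta\in\K$. Now multiply \eqref{eq:td} on the left by
$E^*_{i+1}$ and on the right by $E^*_{i-2}$. Both sides become multiples of
$E^*_{i+1}AE^*_iAE^*_{i-1}AE^*_{i-2}\neq0$, and comparing them gives
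\[
\alpha(\theta^*_{i-2}-\theta^*_{i+1})=\theta^*_{i-1}-\theta^*_i .
\]

Next, \eqref{eq:f} reads
$\alpha(\theta_{i-1}^2+\theta_{i-1}\theta_i+\theta_i^2)
+\gamma(\theta_{i-1}+\theta_i)+\delta=\theta_{i-1}\theta_i$.
Subtract this from the same equation for $i+1$, and divide by
$\theta_{i+1}-\theta_{i-1}$. We get
$\alpha(\theta_{i-1}+\theta_i+\theta_{i+1})+\gamma=\theta_i$ for
$1\leq i\leq d-1$. One more subtraction gives
$\alpha(\theta_{i-2}-\theta_{i+1})=\theta_{i-1}-\theta_i$. So $\alpha\neq0$, and
every ratio in \eqref{eq:ratio} equals $\alpha^{-1}$.
\end{proof}

Fix a nonzero $q\in\tilde\K$ such that $q+q^{-1}+1$ is the value of the ratios
\eqref{eq:ratio}. If $d\leq2$, any nonzero $q$ may be taken. Then for every
$x\in\Omega$,
\begin{equation}\label{eq:rec}
\theta^x_{i+1}=\theta^x_{i-2}-(q+q^{-1}+1)(\theta^x_{i-1}-\theta^x_i)
\qquad(2\leq i\leq d-1).
\end{equation}

\section{The scalars $[r,s,t]_q$}

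We recall some notation from \cite[Definitions 12.2, 13.1]{T24}. For $n\geq1$ put
\[
[n]_q=\begin{cases}
q^{(n-1)/2}+q^{(n-3)/2}+\cdots+q^{(1-n)/2} & \text{if $n$ is odd},\\
q^{n/2-1}+q^{n/2-3}+\cdots+q^{1-n/2} & \text{if $n$ is even}.
\end{cases}
\]
Let $[n]!_q=[1]_q\cdots[n]_q$ and $[0]!_q=1$. For integers $r,s,t\geq0$ with
$[r+s+t]!_q\neq0$, put
\begin{equation}\label{eq:rst}
[r,s,t]_q=\frac{[r+s]!_q\,[r+t]!_q\,[s+t]!_q}{[r]!_q\,[s]!_q\,[t]!_q\,[r+s+t]!_q}\;(r,s,t)_q .
\end{equation}
Here $(r,s,t)_q=q+q^{-1}+2$ if $r,s,t$ are all odd, and $(r,s,t)_q=1$ otherwise.
Note that $[r,s,t]_q$ is symmetric in $r,s,t$.

We first replace $q$ by $\zeta^2$, where $\zeta$ is an indeterminate. In the
field $\K(\zeta)$ write $\{n\}=\zeta^n-\zeta^{-n}$ and $\{n\}!=\{1\}\cdots\{n\}$.
Then $[n]_{\zeta^2}$ is $\{n\}/\{1\}$ for odd $n$ and $\{n\}/\{2\}$ for even $n$.
Hence
$[n]!_{\zeta^2}=\{n\}!\,\{1\}^{-n}(\zeta+\zeta^{-1})^{-\lfloor n/2\rfloor}$.
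Substitute this in the fraction in \eqref{eq:rst}. The powers of $\{1\}$ cancel.
The exponent of $\zeta+\zeta^{-1}$ depends only on the parities of $r,s,t$; it is
$-2$ if all are odd, and $0$ otherwise. So this power cancels
$(r,s,t)_{\zeta^2}$, leaving
\begin{equation}\label{eq:rstgen}
[r,s,t]_{\zeta^2}=\frac{\{r+s\}!\,\{r+t\}!\,\{s+t\}!}{\{r\}!\,\{s\}!\,\{t\}!\,\{r+s+t\}!}.
\end{equation}

The following lemma is the main step. In it, $\tau_i$ and $\eta_i$ are formed
from a sequence $\sigma_0,\ldots,\sigma_d$ in place of
$\theta_0,\ldots,\theta_d$. The $\sigma_h$ need not be distinct.

\begin{lemma}\label{lem:generic}
Let $a,b,c\in\K(\zeta)$ and $\sigma_h=a+b\zeta^{2h}+c\zeta^{-2h}$. For
$0\leq j\leq d$ write $\eta_j=\sum_{i=0}^jC_{ij}\tau_i$. Then for all
$r,s,t\geq0$ with $r+s+t=d$,
\begin{equation}\label{eq:key}
C_{r,r+s}=[r,s,t]_{\zeta^2}\;\eta_s(\sigma_0).
\end{equation}
\end{lemma}

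\begin{proof}
From $\eta_{j+1}=(\lambda-\sigma_{d-j})\eta_j$ we get
$C_{i,j+1}=(\sigma_i-\sigma_{d-j})C_{ij}+C_{i-1,j}$, where $C_{ij}=0$ unless
$0\leq i\leq j$. So $C_{ij}$ is a homogeneous polynomial of degree $j-i$, with
integer coefficients, in the differences $\sigma_k-\sigma_l$. Thus both sides of
\eqref{eq:key} are independent of $a$, and are forms of degree $s$ in $b,c$. It
suffices to compare them at the $s+1$ pairwise nonproportional points
\[
(b,c)=(\zeta^{-n},\zeta^{n}),\qquad d-s+1\leq n\leq d+1 .
\]
At such a point we have, for every integer $h$,
\[
\sigma_h=\sigma_{n-h},\qquad \sigma_0-\sigma_h=\{h\}\{n-h\}.
\]

First let $n\leq d$. Then $\eta_s(\sigma_0)=0$, because it has the factor
$\sigma_0-\sigma_n$. Moreover $n-r\geq t+1$, so
\[
\tau_{r+1}=\prod_{h=n-r}^{n}(\lambda-\sigma_h)
\qquad\text{divides}\qquad
\eta_{r+s}=\prod_{h=t+1}^{d}(\lambda-\sigma_h).
\]
The remainder in this division is $\sum_{i\leq r}C_{i,r+s}\tau_i$. Hence
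$C_{r,r+s}=0$, and both sides of \eqref{eq:key} vanish.

Now let $n=d+1$. Then $\eta_j=(\lambda-\sigma_1)\cdots(\lambda-\sigma_j)$, so
$\eta_j=\tau_j+(\sigma_0-\sigma_j)\eta_{j-1}$ for $j\geq1$. Iterating this gives
\[
C_{r,r+s}=\prod_{h=r+1}^{r+s}(\sigma_0-\sigma_h)
=\frac{\{r+s\}!}{\{r\}!}\cdot\frac{\{s+t\}!}{\{t\}!},
\]
while
\[
\eta_s(\sigma_0)=\prod_{h=1}^{s}(\sigma_0-\sigma_h)
=\{s\}!\cdot\frac{\{r+s+t\}!}{\{r+t\}!}.
\]
The quotient of these two expressions is \eqref{eq:rstgen}.
\end{proof}

We now return to the eigenvalues of $\Phi$ and the given $q$.

\begin{lemma}\label{lem:expand}
We have $[n]_q\neq0$ for $1\leq n\leq d$. For $x\in\Omega$ and $0\leq j\leq d$,
\begin{equation}\label{eq:expand}
\tau^{\bx}_j=\sum_{i=0}^j\,[i,j-i,d-j]_q\;\tau^{\bx}_{j-i}(\theta^x_0)\;\tau^x_i .
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi:\K[\zeta,\zeta^{-1}]\to\tilde\K$ be a $\K$-algebra homomorphism that
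sends $\zeta$ to a square root of $q$. It sends $[n]_{\zeta^2}$ to $[n]_q$.
Define $\sigma_0,\ldots,\sigma_d\in\K[\zeta,\zeta^{-1}]$ by setting
$\sigma_h=\theta^x_h$ for $h\leq\min(2,d)$, and continuing by the recurrence
\eqref{eq:rec} with $\zeta^2$ in place of $q$. Then $\pi(\sigma_h)=\theta^x_h$
for all $h$. The new recurrence has the distinct characteristic roots
$1,\zeta^2,\zeta^{-2}$. So $\sigma_h=a+b\zeta^{2h}+c\zeta^{-2h}$ for some
$a,b,c\in\K(\zeta)$.

It follows that $\sigma_k-\sigma_l=\{k-l\}(b\zeta^{k+l}-c\zeta^{-k-l})$. For
$1\leq n\leq d$ choose $k,l$ with $k+l=n$ and $k-l\in\{1,2\}$. Then
$\sigma_n-\sigma_0=[n]_{\zeta^2}(\sigma_k-\sigma_l)$. Apply $\pi$; since
$\theta^x_n\neq\theta^x_0$, we find $[n]_q\neq0$.

Finally, multiply \eqref{eq:key} by the denominator in \eqref{eq:rst}, taken at
$\zeta^2$. This gives an identity in $\K[\zeta,\zeta^{-1}]$. Apply $\pi$ and
divide by the image of the denominator, which we have just shown to be nonzero.
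The result is \eqref{eq:expand}.
\end{proof}

\section{The scalars $\varepsilon_0,\varepsilon_d,\varepsilon^*_0,\varepsilon^*_d$}

In \cite{T24} the choice of the vectors $\xi_x$ is recorded by four scalars, in
place of our eight scalars $m_{xy}$. We now make the conversion. Put
$\varphi=\varphi_1\cdots\varphi_d$ and $\phi=\phi_1\cdots\phi_d$.

\begin{lemma}[{\cite[Lemma 14.8]{T24}}]\label{lem:eps}
There are nonzero scalars
$\varepsilon_0,\varepsilon_d,\varepsilon^*_0,\varepsilon^*_d\in\K$ such that
\begin{align*}
m_{00^*}&=\varepsilon^*_0/\varepsilon_d, &
m_{0d^*}&=\varepsilon^*_d/\varepsilon_d, &
m_{d0^*}&=\phi\,\varepsilon^*_0/\varepsilon_0, &
m_{dd^*}&=\varphi\,\varepsilon^*_d/\varepsilon_0,\\
m_{d^*d}&=\varphi\,\varepsilon_d/\varepsilon^*_0, &
m_{0^*d}&=\phi\,\varepsilon_d/\varepsilon^*_d, &
m_{d^*0}&=\varepsilon_0/\varepsilon^*_0, &
m_{0^*0}&=\varepsilon_0/\varepsilon^*_d .
\end{align*}
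\end{lemma}

\begin{proof}
Take any nonzero $\varepsilon_d$, and let the first three equations define
$\varepsilon^*_0,\varepsilon^*_d,\varepsilon_0$. By \eqref{eq:d2} at $i=0$ and
Lemma \ref{lem:D4},
\[
E_0\xi_{d^*}=\frac{\varphi\,m_{0d^*}}{\phi\,m_{00^*}}\,E_0\xi_{0^*}
=\frac{\varphi\,\varepsilon^*_d}{\phi\,\varepsilon^*_0}\,E_0\xi_{0^*}.
\]
Since $\eta_d(A)$ is a nonzero multiple of $E_0$, the scalar on the right is
$m_{dd^*}/m_{d0^*}$. This gives the fourth equation. By \eqref{eq:d1} at $i=0$ we
have $m_{xy}m_{\by\bx}=\varphi^{xy}_1\cdots\varphi^{xy}_d$. So each equation in
the second row follows from the one above it.
\end{proof}

By \eqref{eq:m}, these eight equations are the ones that define
$\varepsilon_0,\varepsilon_d,\varepsilon^*_0,\varepsilon^*_d$ in \cite{T24}.
Evaluating $\kappa^{xy}_i$ by Lemmas \ref{lem:D4} and \ref{lem:eps}, we obtain
the following table. It also lists the three words that belong to each mixed
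pair.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|l}
(x,y) & \by yx\bx & \by xy\bx & \by x\bx y & \kappa^{xy}_i\\ \hline
(0,0^*) & d^*0^*0d & d^*00^*d & d^*0d0^* &
 \varphi_{i+1}\cdots\varphi_d\;\varepsilon_d/\varepsilon^*_0\\
(0,d^*) & 0^*d^*0d & 0^*0d^*d & 0^*0dd^* &
 \phi_1\cdots\phi_{d-i}\;\varepsilon_d/\varepsilon^*_d\\
(d,0^*) & d^*0^*d0 & d^*d0^*0 & d^*d00^* &
 (\phi_1\cdots\phi_i)^{-1}\,\varepsilon_0/\varepsilon^*_0\\
(d,d^*) & 0^*d^*d0 & 0^*dd^*0 & 0^*d0d^* &
 (\varphi_{d-i+1}\cdots\varphi_d)^{-1}\,\varepsilon_0/\varepsilon^*_d\\
(0^*,0) & d00^*d^* & d0^*0d^* & d0^*d^*0 &
 \varphi_{i+1}\cdots\varphi_d\;\varepsilon^*_d/\varepsilon_0\\
(d^*,0) & d0d^*0^* & dd^*00^* & dd^*0^*0 &
 \phi_1\cdots\phi_{d-i}\;\varepsilon^*_0/\varepsilon_0\\
(0^*,d) & 0d0^*d^* & 00^*dd^* & 00^*d^*d &
 (\phi_1\cdots\phi_i)^{-1}\,\varepsilon^*_d/\varepsilon_d\\
(d^*,d) & 0dd^*0^* & 0d^*d0^* & 0d^*0^*d &
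 (\varphi_{d-i+1}\cdots\varphi_d)^{-1}\,\varepsilon^*_0/\varepsilon_d
\end{array}
\end{equation}

\section{The 24 bases; transition matrices}

The \emph{transition matrix} $T$ from a basis $\{v_i\}$ to a basis $\{v'_i\}$ is
defined by $v'_j=\sum_iT_{ij}v_i$. For $g\in S_4$ and $k=1,2,3$, let $g^{(k)}$ be
the word obtained from $g$ by interchanging the letters in positions $k$ and
$k+1$. These are the three words \emph{adjacent} to $g$.

\begin{theorem}[{\cite[Theorem 15.2]{T24}}]\label{thm:main}
Let $g\in S_4$. The transition matrix from $[g]$ to $[g^{(1)}]$ is diagonal, the
one from $[g]$ to $[g^{(2)}]$ is lower triangular, and the one from $[g]$ to
$[g^{(3)}]$ is $Z$. The first two have the following entries, where $(x,y)$ is
the mixed pair of $g$ and $\kappa^{xy}_i$ is given in \eqref{eq:table}.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
g & [g]\to[g^{(1)}],\ \text{entry }(i,i) &
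[g]\to[g^{(2)}],\ \text{entry }(i,j),\ i\geq j\\ \hline
\by\,y\,x\,\bx & \kappa^{xy}_i/\kappa^{x\by}_i & \tau^x_j(\theta^x_i)\\
\by\,x\,y\,\bx & \kappa^{xy}_i &
 \prod_{0\leq h\leq i,\;h\neq j}(\theta^x_j-\theta^x_h)^{-1}\\
\by\,x\,\bx\,y & \kappa^{xy}_{d-i} &
 \tau^{\bx}_{i-j}(\theta^x_0)\,[j,i-j,d-i]_q
\end{array}
\]
\end{theorem}

\begin{proof}
We saw in Section 4 that $[g^{(3)}]$ is the reverse of $[g]$, which gives $Z$.

Consider $g^{(1)}$. In the three rows it is $y\by x\bx$, $x\by y\bx$ and
$x\by\bx y$. By Definition \ref{def:bases}, vector $i$ of $[g^{(1)}]$ is
respectively
\[
E^x_i\xi_{\by},\qquad \tau^{\by}_{d-i}(A_y)\xi_{\bx},\qquad
\tau^{\by}_i(A_y)\xi_{\bx}.
\]
So the middle column consists of \eqref{eq:d2}, \eqref{eq:d1}, and \eqref{eq:d1}
with $i$ replaced by $d-i$.

Consider $g^{(2)}$, and take $(x,y)=(0,0^*)$. In the first row we pass from
$\{e_i\}$ to $\{u_i\}$, and the assertion is \eqref{eq:ue}.

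In the second row we pass from $\{u_i\}$ to $\{e_i\}$. Let
$\ell_j=\sum_{k=0}^dT_{kj}\tau_k$ be the polynomial of degree at most $d$ with
$\ell_j(\theta_h)=\delta_{hj}$. Then $E_j=\ell_j(A)$, so $T$ is the transition
matrix. The partial sum $\sum_{k\leq i}T_{kj}\tau_k$ has degree at most $i$, and
agrees with $\ell_j$ at $\theta_0,\ldots,\theta_i$. Hence it is $0$ if $i<j$, and
\[
\prod_{0\leq h\leq i,\;h\neq j}\frac{\lambda-\theta_h}{\theta_j-\theta_h}
\]
if $i\geq j$. Its coefficient of $\lambda^i$ is $T_{ij}$, which therefore has the
stated value.

In the third row we pass from $\{\tau_{d-i}(A)\xi_{0^*}\}$ to
$\{\eta_{d-i}(A)\xi_{0^*}\}$. Replacing $i,j$ by $d-i,d-j$ in \eqref{eq:expand}
gives
\[
\eta_{d-j}=\sum_{i=j}^d\,[d-i,i-j,j]_q\;\eta_{i-j}(\theta_0)\;\tau_{d-i}.
\]
Evaluate this at $A$, apply it to $\xi_{0^*}$, and use the symmetry of
$[r,s,t]_q$.
\end{proof}

\section{Remarks}

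Substituting the eight rows of \eqref{eq:table} into the three rows of Theorem
\ref{thm:main} gives the 24 rows tabulated in \cite[Theorem 15.2]{T24}. For
example, $g=0d^*0^*d$ has the third form, with $(x,y)=(d^*,d)$. Its two entries
are
\[
\varphi_1\cdots\varphi_i\,\frac{\varepsilon^*_0}{\varepsilon_d\,\varphi},
\qquad\quad
(\theta^*_d-\theta^*_0)\cdots(\theta^*_d-\theta^*_{i-j-1})\,[j,i-j,d-i]_q .
\]
The transition matrix between any two of the 24 bases is a product of matrices
from Theorem \ref{thm:main}, taken along a chain of adjacent words.

The proof of Lemma \ref{lem:generic} does not need the answer in advance. The
factor $\eta_s(\theta_0)$ records the $s$ ways in which the reflection
$h\mapsto n-h$ carries the indices $0,\ldots,r$ into $t+1,\ldots,d$. The scalar
$[r,s,t]_q$ is read off from the next reflection, $n=d+1$, for which the two
sequences of nodes differ by a shift. That shifted situation is one of the
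elementary examples in \cite[Section 6]{DL}.

The $s+1$ test points can collide when $q$ is a root of unity. This is the reason
for making $q$ an indeterminate. The return to the given $q$ requires only that
$[1]_q,\ldots,[d]_q$ be nonzero. Thus $q=1$, $q=-1$ and characteristic $2$ need
no separate treatment.

\begin{thebibliography}{99}

\bibitem{BC} S.~Bockting-Conrad.
Two commuting operators associated with a tridiagonal pair.
\emph{Linear Algebra Appl.} 437 (2012), 242--270; arXiv:1110.3434.

\bibitem{Dougall} J.~Dougall.
On Vandermonde's theorem and some more general expansions.
\emph{Proc. Edinburgh Math. Soc.} 25 (1907), 114--132.

\bibitem{Ismail} M.~E.~H.~Ismail.
The Askey--Wilson operator and summation theorems.
\emph{Contemp. Math.} 190 (1995), 171--178.

\bibitem{ITT} T.~Ito, K.~Tanabe, and P.~Terwilliger.
Some algebra related to $P$- and $Q$-polynomial association schemes.
In \emph{Codes and Association Schemes}, Amer. Math. Soc., 2001;
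arXiv:math/0406556.

\bibitem{Switch} K.~Nomura and P.~Terwilliger.
The switching element for a Leonard pair.
\emph{Linear Algebra Appl.} 428 (2008), 1083--1108; arXiv:math/0608623.

\bibitem{NT} K.~Nomura and P.~Terwilliger.
Transition maps between the 24 bases for a Leonard pair.
\emph{Linear Algebra Appl.} 431 (2009), 571--593; arXiv:0705.3918.

\bibitem{Ros} H.~Rosengren.
An elementary approach to $6j$-symbols (classical, quantum, rational,
trigonometric, and elliptic).
\emph{Ramanujan J.} 13 (2007), 131--166; arXiv:math/0312310.

\bibitem{LS} P.~Terwilliger.
Two linear transformations each tridiagonal with respect to an eigenbasis of the
other.
\emph{Linear Algebra Appl.} 330 (2001), 149--203; arXiv:math/0406555.

\bibitem{T24} P.~Terwilliger.
Leonard pairs from 24 points of view.
\emph{Rocky Mountain J. Math.} 32 (2002), 827--888; arXiv:math/0406577.

\bibitem{DL} P.~Terwilliger.
Double lowering operators on polynomials.
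\emph{SIGMA} 17 (2021), 009; arXiv:2003.09666.

\bibitem{Notes} P.~Terwilliger.
Notes on the Leonard system classification.
\emph{Graphs Combin.} 37 (2021), 1687--1748; arXiv:2003.09668.

\end{thebibliography}

\end{document}
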